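\documentclass[11pt]{amsart}
\usepackage{amssymb, microtype}
\usepackage[colorlinks, linkcolor = blue, citecolor = blue]{hyperref}

\let\SS\relax
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\es}{\varnothing}
\newcommand{\sd}{\smallsetminus}
\newcommand{\sub}{\subset}
\DeclareMathOperator{\ind}{ind}

\title{Packing Exact Tori in Ruled Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complex affine surface which is birationally ruled, such as the complement of any curve in $\CP^{2}$, contains only boundedly many pairwise disjoint exact Lagrangian tori. This follows from an explicit bound on the number of disjoint tori in a ruled symplectic $4$-manifold that are exact in the complement of a given symplectic curve. Every finite packing of a rational ruled surface by integral tori is of this kind for some curve, so the size of an integral packing is bounded in terms of the degree of that curve. The proof assigns to each torus a loop on the curve, and shows that disjoint tori of the same type have disjoint and homotopically independent loops.
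\end{abstract}

\maketitle

\section{Introduction}

One way to measure the rigidity of Lagrangian submanifolds is to ask how many of them fit disjointly into a given symplectic manifold. Volume has nothing to say about this question. In dimension $4$, however, topology answers most of it.

\begin{prp}\label{p:euler}
In a symplectic $4$-manifold $M$, pairwise disjoint closed oriented Lagrangian surfaces of nonzero Euler characteristic are linearly independent in $H_{2}(M; \QQ)$.
\end{prp}

\begin{proof}
A closed oriented Lagrangian surface $L$ has $L \cdot L = -\chi(L)$, so the intersection matrix of the collection is diagonal and invertible.
\end{proof}

Among oriented surfaces this leaves the tori. A Lagrangian torus has a continuum of disjoint parallel copies, so a bound is possible only if the periods are restricted. In a Liouville manifold the natural restriction is exactness. In a closed manifold one asks that the tori be \emph{integral}, meaning that all disks with boundary on them have integer area. The model result is that any two exact tori in $T^{\ast}\TT^{2}$ intersect, which follows from the work of Gromov \cite{Gro} and of Dimitroglou Rizell, Goodman, and Ivrii \cite{DRGI}.

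The packing problem for integral tori was introduced by Hind and Kerman \cite{HK1}, who proved that every integral torus in the monotone $\SS^{2} \times \SS^{2}$ meets the Clifford torus. Boustany \cite{Bou} obtained the same conclusion in the blowups of $\CP^{2}$ at one to five points, and Faisal \cite{Fa} in all monotone toric manifolds. Outside the monotone case the integral toric fibers need not form a maximal packing \cite{HK1, HM, Fa}. Upper bounds are known there for Hamiltonian images of particular product tori in narrow manifolds, by Polterovich and Shelukhin \cite{PS} and by Hind and Kerman \cite{HK2}. On the other hand, Brendel and Kim \cite{BK} and Schmitz \cite{Sch} found tori with irrational periods that have infinitely many disjoint Hamiltonian images. For exact Lagrangians, Seidel \cite{Se2} bounded the number of disjoint odd-dimensional spheres in Liouville manifolds that carry a dilation.

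The purpose of this paper is to prove a general finiteness theorem for tori in dimension $4$. It needs no monotonicity or narrowness of the ambient manifold, and no assumption on the Hamiltonian isotopy classes of the tori.

\subsection{Main Results}

A smooth complex affine surface $U$ determines a Liouville manifold, unique up to exact symplectomorphism, see Section 4b of \cite{Se1}. We denote it by the same letter. Recall that $U$ is \emph{birationally ruled} if it is birational to the product of a curve with $\CP^{1}$.

\begin{thm}\label{t:affine}
Let $U$ be a smooth complex affine surface which is birationally ruled. There is a number $N(U)$ such that every collection of pairwise disjoint closed oriented exact Lagrangian surfaces in $U$ has at most $N(U)$ members.
\end{thm}

This applies to all rational affine surfaces, and in particular to the complement of any plane curve. There is no restriction on the logarithmic Kodaira dimension or on the Maslov classes.

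The theorem follows from a quantitative statement about closed manifolds. We call a closed connected symplectic $4$-manifold $(X, \omega)$ \emph{ruled} if it contains an embedded symplectic sphere $F$ with $F \cdot F = 0$. A \emph{packing} is a finite collection $L_{1}, \dots, L_{N}$ of pairwise disjoint Lagrangian tori, whose union we denote by $L$. A closed embedded symplectic surface $D \sub X \sd L$ \emph{polarizes} the packing in degree $k > 0$ if
\[
B \cdot D = k\,\omega(B) \qquad \text{for all } B \in H_{2}(X, L).
\]
This says that $D$ is Poincar\'{e} dual to $k[\omega]$ and that the tori are exact in its complement.

\begin{thm}\label{t:main}
Let $(X, \omega)$ be ruled, and let $D$ polarize a packing by $N$ tori. Set
\[
n = D \cdot F, \qquad r = n\big(2 - b_{1}(X)\big) - \chi(D) + b_{1}(X) + b_{2}(X) - 1.
\]
Then $N \leq 4n^{2}r$.
\end{thm}

By the relative version of Donaldson's theorem, every packing of a simply connected integral symplectic manifold by integral tori is polarized in some degree, see \cite{AGM} and \cite{CW}. For such packings the proof gives the following.

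\begin{cor}\label{c:integral}
Let $(X, \omega)$ be a simply connected ruled symplectic $4$-manifold with $[\omega]$ integral. There is a constant $C$, depending only on $(X, \omega)$, such that a packing by $N$ integral tori which is polarized in integer degree $k$ satisfies $N \leq Ck^{3}$.
\end{cor}

\subsection{Commentary}

Let $\SS^{2}(a)$ be the sphere of area $a$. For a curve that polarizes in degree $1$ in $\SS^{2}(n) \times \SS^{2}(m)$, Theorem \ref{t:main} reads
\[
N \leq 4n^{2}\big(2(n-1)m + 1\big).
\]
We show in Subsection 6.3 that $N = (n-1)(m-1)$ occurs. For fixed $n \geq 2$ the bound therefore has the correct order of growth in $m$. We do not expect its dependence on $n$ to be optimal.

We do \emph{not} prove that the number of disjoint integral tori in a ruled surface, or in a large ball in $\RR^{4}$, is bounded without reference to a polarization. The degree supplied by Donaldson's method depends on the packing. Corollary \ref{c:integral} reduces that problem to finding polarizations of bounded degree, and it shows that along an infinite family of disjoint integral tori the degrees must tend to infinity. We also do not know whether Theorem \ref{t:affine} holds for all affine surfaces. The ruling is used to produce a foliation by pseudoholomorphic spheres.

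Two ingredients of the proof come from earlier work. The study of a torus through the degeneration of a ruling is due to Ivrii, and was developed in \cite{DRGI} and \cite{HL}. The idea of reaching a contradiction by moving two tori into $T^{\ast}\TT^{2}$ with equal periods is due to Hind and Kerman \cite{HK1}, and is also the basis of \cite{Bou}. Those papers change the ambient manifold globally, by blowups and inflations, so as to treat a given pair of tori. Here we let a counting argument on the surface $D$ select the pair, and the cotangent bundle appears as an immersed piece of $X$ itself.

\subsection{Organization of the Paper}

Section 2 collects background on polarizations, ruled surfaces, tori in $T^{\ast}\TT^{2}$, and loops on surfaces. Section 3 describes the limits of the fibers of a ruling when the neck is stretched along a packing. In Section 4 we use these limits to attach to most tori of the packing an integer, called its \emph{size}, and a loop in a punctured copy of $D$, called its \emph{trace}. Tori of equal size have disjoint traces. Section 5 proves an intersection theorem for tori lying over an annulus. In Section 6 we deduce that the traces are essential and pairwise independent, count them, and prove the results above.

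\section{Background from Symplectic Topology}

\subsection{Notation and Conventions}

We write $(q, p)$ for the coordinates on $T^{\ast}\TT^{2} = \TT^{2} \times \RR^{2}$ and $\lambda_{0} = p \cdot dq$ for the Liouville form. The flat metric identifies vectors with covectors, and a class $\beta \in H_{1}(\TT^{2}) = \ZZ^{2}$ is viewed as a vector. We use positivity of intersections and the monotonicity lemma freely, see \cite{MS}.

Until Subsection 6.2, we fix a ruled manifold $(X, \omega)$ and a packing $L$ polarized by $D$. We rescale $\omega$ so that the degree is $1$. Thus $n = \omega(F)$. We also fix pairwise disjoint Weinstein neighborhoods
\[
\UU_{i} = \{\vert p \vert < 2\delta\}
\]
of the tori $L_{i}$, disjoint from $D$. If $B$ is a $2$-chain in $X$ whose boundary lies in the union of the $\UU_{i}$, then extending it radially to $L$ gives
\begin{equation}\label{e:area}
\omega(B) = B \cdot D + \int_{\partial B}\lambda_{0}.
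\end{equation}

\subsection{Ruled Surfaces}

The following is due to McDuff \cite{Mc}. See \cite{We} for a detailed account.

\begin{thm}[McDuff]\label{t:ruling}
Let $J$ be a tame almost complex structure on $X$ for which all simple spheres are regular. There is a map $\pi \colon X \to \Sigma$, onto a closed oriented surface of genus $b_{1}(X)/2$, whose fibers are $J$-holomorphic curves in the class $F$. Exactly $b_{2}(X) - 2$ fibers are unions of two exceptional spheres, and away from these $\pi$ is a smooth $\SS^{2}$-bundle.
\end{thm}

Suppose also that $D$ is $J$-holomorphic. Each component of $D$ has self-intersection number equal to its area, so it is not contained in a fiber. By positivity of intersections, $\pi\vert_{D}$ is then a topological branched covering of degree $n$, whose local degree at a point is the intersection multiplicity of $D$ with the fiber. By the Riemann-Hurwitz formula it has at most $n\chi(\Sigma) - \chi(D)$ branch values. We set
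\[
s = n\chi(\Sigma) - \chi(D) + \big(b_{2}(X) - 2\big) + 3,
\]
and choose a set $Z \sub \Sigma$ of exactly $s$ points containing these branch values and the images of the singular fibers. The fibers over $Z$ are called \emph{special}. Write
\[
\Sigma^{\circ} = \Sigma \sd Z, \qquad D^{\circ} = D \cap \pi^{-1}(\Sigma^{\circ}), \qquad W = \pi^{-1}(\Sigma^{\circ}) \sd D.
\]
Then $D^{\circ}$ is transverse to the fibers, and $D^{\circ} \to \Sigma^{\circ}$ is an unbranched covering of degree $n$. With $r$ as in Theorem \ref{t:main}, we have $s \geq 3$ and
\begin{equation}\label{e:euler}
\chi(\Sigma^{\circ}) = -r \leq -1, \qquad \chi(D^{\circ}) = -nr, \qquad s \leq r + 2.
\end{equation}

\subsection{Tori in the Cotangent Bundle}

We need two theorems. The first is from Section 2.3 of \cite{Gro}. The second is part of Theorem B of \cite{DR}, which builds on \cite{DRGI}.

\begin{thm}[Gromov]\label{t:gromov}
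A closed exact Lagrangian in $T^{\ast}\TT^{2}$ meets the zero section. There is no closed exact Lagrangian in $T^{\ast}\SS^{1} \times \RR^{2}$.
\end{thm}

\begin{thm}[Dimitroglou Rizell, Goodman, Ivrii]\label{t:nearby}
A homologically essential Lagrangian torus in $T^{\ast}\TT^{2}$ is Hamiltonian isotopic to the graph of a closed $1$-form.
\end{thm}

\begin{cor}\label{c:cotangent}
Let $K_{1}, K_{2} \sub T^{\ast}\TT^{2}$ be Lagrangian tori whose inclusions induce isomorphisms on $H_{1}$. Suppose that $\lambda_{0}$ has the same integral over loops in $K_{1}$ and $K_{2}$ that are homologous in $T^{\ast}\TT^{2}$. Then $K_{1} \cap K_{2} \neq \es$.
\end{cor}

\begin{proof}
By Theorem \ref{t:nearby}, a Hamiltonian diffeomorphism followed by a fiberwise translation takes $K_{1}$ to the zero section. The hypothesis makes the image of $K_{2}$ exact, so Theorem \ref{t:gromov} applies.
\end{proof}

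\subsection{Loops on Surfaces}

Loops are not assumed to be embedded. We call two loops \emph{commensurable} if some nonzero powers of them are freely homotopic.

\begin{lem}\label{l:count}
Let $S$ be an oriented surface of finite type, all of whose components have negative Euler characteristic. A family of pairwise disjoint, noncontractible, pairwise incommensurable loops in $S$ has at most $4\vert\chi(S)\vert$ members.
\end{lem}

\begin{proof}
We may assume that $S$ is connected, with genus $g$ and $c$ ends. Choose a complete hyperbolic metric without cusps, and replace each loop by its closed geodesic. Two of these geodesics cannot cross. Otherwise they would have lifts with linked endpoints at infinity, and the corresponding lifts of the original loops would meet. They cannot have the same image either, since the loops are incommensurable. So the geodesics are disjoint.

At most $3g - 3 + 2c \leq 3\vert\chi(S)\vert$ of them have simple image. For each of the others, take a regular neighborhood and fill in the complementary disks. This gives disjoint subsurfaces of negative Euler characteristic, and no component of the complement of their union is a disk. There are therefore at most $\vert\chi(S)\vert$ of them.
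\end{proof}

\section{Punctured Pseudoholomorphic Spheres}

\subsection{The Splitting Procedure}

We follow the conventions of \cite{DRGI}. Fix a smooth nondecreasing function $\rho \colon [0, \infty) \to [1, \infty)$ with $\rho(t) = 1$ for $t \leq 1$ and $\rho(t) = t$ for $t \geq 2$. The almost complex structure $J_{\mathrm{std}}$ on $T^{\ast}\TT^{2}$ is defined by
\[
J_{\mathrm{std}}\partial_{q_{j}} = -\rho(\vert p \vert)\partial_{p_{j}}.
\]
Let $J$ be a compatible almost complex structure on $X \sd L$ which preserves $TD$ and satisfies $J\partial_{q_{j}} = -\vert p \vert\partial_{p_{j}}$ in each $\UU_{i} \sd L_{i}$. For large integers $\nu$, let $J_{\nu}$ be the compatible structure on $X$ which agrees with $J$ outside the $\UU_{i}$, and which agrees with $J_{\mathrm{std}}$ in the rescaled coordinates $(q, \nu p)$ on each $\UU_{i}$. Then $J_{\nu} = J$ outside the sets $\{\vert p \vert < 2/\nu\}$.

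A nonconstant closed $J_{\nu}$-holomorphic curve has positive area, and so does a nonconstant $J$-holomorphic curve in $X \sd L$ of finite energy. By \eqref{e:area}, neither can be contained in one of the $\UU_{i}$. We may therefore choose $J$ generically, away from $D$ and the $\UU_{i}$, so that all simple genus zero curves other than components of $D$ are regular, for $J$ and for every $J_{\nu}$. A spherical component of $D$ is automatically regular, because it has positive self-intersection number. Theorem \ref{t:ruling} now gives rulings $\pi_{\nu}$, for which we choose special fibers as above.

By the compactness theorem of \cite{BEH} and \cite{CM}, any sequence of fibers of $\pi_{\nu}$ with $\nu \to \infty$ has a subsequence converging to a building of genus zero. We call it a \emph{limit fiber}. Its top level lies in $X \sd L$. Its \emph{lower levels} lie in copies of $\RR \times S^{\ast}L_{i}$ and, at the bottom, in the cotangent bundles $T^{\ast}L_{i}$ with the structure $J_{\mathrm{std}}$. The asymptotic orbits cover closed geodesics, which are homologically nontrivial in $L_{i}$. Hence a nonconstant curve in a lower level is neither closed nor a plane. Each top level curve compactifies to a surface with boundary on $L$, and the areas of these surfaces add up to $n$.

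\begin{lem}\label{l:few}
A limit fiber has punctures on at most $n - 1$ of the tori $L_{i}$.
\end{lem}

\begin{proof}
The area of a nonconstant top level curve is positive and equals its intersection number with $D$. So there are at most $n$ such curves. Group the lower level curves into connected subbuildings. The orbits at which such a subbuilding meets the top level sum to zero in the homology of its torus, so there are at least two of them. Since the building has genus zero, the nonconstant top level curves and the subbuildings are the vertices of a tree. In this tree each subbuilding has at least two neighbors, all in the top level. There are thus at most $n - 1$ subbuildings.
\end{proof}

\subsection{Index Calculations}

The index of a top level curve $u$ of genus zero is
\[
\ind(u) = \mu(u) - \chi(u),
\]
where $\chi(u)$ is the Euler characteristic of its punctured domain and $\mu(u)$ is the Maslov index of its compactification, see Section 3.1 of \cite{DRGI}. The Maslov index is even because the tori are orientable. The index is nonnegative for simple curves by regularity, and hence for their covers by the Riemann-Hurwitz formula. The Maslov indices of the top level curves of a limit fiber add up to $2c_{1}(F) = 4$.

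For a closed geodesic $\gamma \sub \TT^{2}$ in a primitive class $\beta$, the cylinder
\[
C_{\gamma} = \{q \in \gamma,\ p \in \RR\beta\}
\]
is $J_{\mathrm{std}}$-holomorphic. By the classification of cylinders in Section 4 of \cite{DRGI}, a $J_{\mathrm{std}}$-holomorphic cylinder of finite energy that meets the zero section is an unbranched cover of some $C_{\gamma}$.

\begin{lem}\label{l:cylinder}
Consider a limit of fibers passing through points $x_{\nu} \in L_{i}$, regarded as marked points. Then the limiting marked point lies on a bottom level curve which is an unbranched cover of a cylinder $C_{\gamma}$.
\end{lem}

\begin{proof}
Cut the building at its nodes and discard the constant pieces. A piece without punctures is a closed sphere, with $\mu \geq 2$. In a piece with punctures, the Euler characteristics of the curves add up to $2$, and those in the lower levels are nonpositive. Its top level therefore contains at least two planes. Every top level curve has $\mu \geq \chi$, and a plane has $\mu \geq \chi + 1$ by parity. The total Maslov index of the piece is thus at least
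\[
2 + \sum_{\text{top}}\chi(u) = 4 - \sum_{\text{lower}}\chi(u) \geq 4.
\]
Our building has a bottom level, so it has a piece with punctures. Since the total Maslov index is $4$, this is the only nonconstant piece, and all of its lower level curves are cylinders. With one marked point and one nonconstant piece, stability rules out constant components. So the marked point lies on one of these cylinders, and it maps to the zero section.
\end{proof}

\section{Traces on the Divisor}

\subsection{Fibered Tori}

By a \emph{disk family} in an $\SS^{2}$-bundle we mean a loop $c(\theta)$ in the base, together with a continuous family of embedded closed disks $\Delta(\theta)$ in the fibers over $c(\theta)$. The disks form an abstract solid torus, and their boundaries form an abstract torus $T$, which comes with a map to the total space. This map need not be injective.

\begin{prp}\label{p:families}
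For some $\nu$, and after discarding at most $s(n-1)$ tori from the packing, the ruling $\pi = \pi_{\nu}$ has the following properties. Each remaining torus $L_{i}$ lies in $W$, and has a disk family $\Delta_{i}(\theta)$ over a loop $c_{i}$ in $\Sigma^{\circ}$, such that:
\begin{enumerate}
\item[(a)] The boundary torus $T_{i}$ maps to $W$, and this map is homotopic in $W$ to a finite covering of $L_{i}$.
\item[(b)] Each disk $\Delta_{i}(\theta)$ contains exactly $j_{i}$ points of $D$, where $1 \leq j_{i} \leq n/2$.
\item[(c)] If $i \neq i^{\prime}$ and $j_{i} = j_{i^{\prime}}$, then $\Delta_{i}(\theta) \cap \Delta_{i^{\prime}}(\theta^{\prime}) = \es$ for all $\theta$ and $\theta^{\prime}$.
\end{enumerate}
\end{prp}

\begin{proof}
We pass to subsequences of $\nu$ without further comment.

\vspace{2mm}

\noindent\textsc{Step 1:} \emph{We avoid the special fibers.} Arrange that each of the $s$ special fibers converges, and discard every torus on which one of the limits has a puncture. By Lemma \ref{l:few}, at most $s(n-1)$ tori are discarded. Each remaining torus has a fixed neighborhood $\UU_{i}^{\prime} = \{\vert p \vert < \delta^{\prime}\}$ which misses the special fibers for all large $\nu$. Thus $\UU_{i}^{\prime} \sub W$.

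\vspace{2mm}

\noindent\textsc{Step 2:} \emph{We find a loop in each fiber through $L_{i}$.} Fix a point of $L_{i}$ and arrange that the fibers through it converge. Lemma \ref{l:cylinder} gives a cylinder $C_{\gamma}$, and we let $\beta_{i}$ be the class of $\gamma$. Suppose that along a further subsequence, fibers through other points of $L_{i}$ produce a cylinder $C_{\gamma^{\prime}}$. Then $\gamma^{\prime}$ is parallel to $\gamma$. Indeed, otherwise the two cylinders would meet transversally at a point of $\gamma \cap \gamma^{\prime}$. This intersection would persist for large $\nu$, which is impossible because the fibers in question are embedded and are either equal or disjoint.

The hypersurface $H = \{p \cdot \beta_{i} = 0\} \sub \UU_{i}$ meets each such cylinder transversally, along its geodesic. For $x \in L_{i}$, let $\ell_{\nu}(x)$ be the component through $x$ of the intersection of $H$ with the fiber of $\pi_{\nu}$ through $x$. Convergence to the bottom level is smooth on compact sets in the coordinates $(q, \nu p)$. Hence every sequence of sets $\ell_{\nu}(x_{\nu})$ has a subsequence consisting of transversally cut out simple closed curves, which converge smoothly in these coordinates to a cover of a geodesic in the class $\beta_{i}$.

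It follows that for large $\nu$ and all $x \in L_{i}$, the set $\ell_{\nu}(x)$ is a transversally cut out simple closed curve in $\UU_{i}^{\prime}$, representing a nonzero multiple of $\beta_{i}$. We orient it so that the multiple is positive. By transversality it depends continuously on $x$. Moreover
\begin{equation}\label{e:small}
\max_{\ell_{\nu}(x)}\vert p \vert \to 0, \qquad \int_{\ell_{\nu}(x)}\lambda_{0} \to 0,
\end{equation}
uniformly in $x$.

\vspace{2mm}

\noindent\textsc{Step 3:} \emph{These loops separate points of $D$.} Let $R$ be a disk in a fiber bounded by one of the loops, or an annulus in a fiber bounded by loops belonging to two different tori. We claim that $R$ meets $D$ when $\nu$ is large.

In both cases $R$ has a boundary component near some $L_{i}$ and is not contained in $\UU_{i}$. For a disk this is because the loop is noncontractible in $\UU_{i}$. So $R$ passes through $\{\vert p \vert = \delta\}$, near which $J_{\nu} = J$. The monotonicity lemma gives a positive lower bound for $\omega(R)$ that is independent of $\nu$. By \eqref{e:area} and \eqref{e:small}, we get $R \cdot D > 0$ for large $\nu$. We now fix such a $\nu$ and drop it from the notation.

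\vspace{2mm}

\noindent\textsc{Step 4:} \emph{We define the disk families.} Choose a loop $x_{\theta}$ in $L_{i}$ whose class is linearly independent of $\beta_{i}$, and set $c_{i}(\theta) = \pi(x_{\theta})$. The oriented loop $\ell(x_{\theta})$ bounds one disk on its left and one on its right. Between them they contain $n$ points of $D$, and the number in each is independent of $\theta$. Let $\Delta_{i}(\theta)$ be the disk on a side containing at most $n/2$ points. Then (b) follows from Step 3.

The torus $T_{i}$ maps into $\UU_{i}^{\prime}$. The image of its fundamental group contains the class of $x_{\theta}$ and a nonzero multiple of $\beta_{i}$, so it has finite index. This gives (a).

For (c), we may suppose that the two disks lie in the same fiber. Their boundaries are disjoint and cobound an annulus $R$, which meets $D$ by Step 3. If the disks intersect, there are two possibilities. One disk may be the union of the other with $R$, and then $j_{i} \neq j_{i^{\prime}}$. Or the disks may cover the fiber and overlap in $R$, and then $j_{i} + j_{i^{\prime}} > n$. Both are excluded.
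\end{proof}

\subsection{Sizes and Traces}

We call $j_{i}$ the \emph{size} of $L_{i}$. The pairs $(\theta, y)$ with $y \in \Delta_{i}(\theta) \cap D$ form a $j_{i}$-fold covering of the circle. Choose one of its components. The map $(\theta, y) \mapsto y$ makes it into a loop $\hat{c}_{i}$ in $D^{\circ}$, which lifts a power of $c_{i}$. We call $\hat{c}_{i}$ the \emph{trace} of $L_{i}$. By (c) of Proposition \ref{p:families}, distinct tori of equal size have disjoint traces.

\section{Intersection Arguments}

In this section $A$ is either the annulus $[-1, 1] \times \SS^{1}$ or the square $[-1, 1] \times [0, 1]$, with coordinates $(u, t)$. We consider a smooth $\SS^{2}$-bundle $E \to A$, with a symplectic form $\omega$ on $E$ for which the fibers are symplectic. We are also given $n$ disjoint symplectic sections that meet the fibers positively. We call them \emph{sheets}, and denote their union by $D_{E}$.

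Consider a disk family in $E$ whose boundary torus $T$ avoids $D_{E}$, and whose base loop generates $\pi_{1}(A)$. The set $P$ of sheets that meet the disks is called its \emph{content}. We say that a Lagrangian torus $K \sub E \sd D_{E}$ \emph{has content $P$} if, for some such family, the map from $T$ is homotopic in $E \sd D_{E}$ to a finite covering of $K$. The goal of this section is the following result.

\begin{prp}\label{p:intersect}
Let $K_{1}, K_{2} \sub E \sd D_{E}$ be Lagrangian tori with contents $P_{1}$ and $P_{2}$, where
\[
\vert P_{1} \vert = \vert P_{2} \vert \leq n/2, \qquad P_{1} \cap P_{2} \neq \es.
\]
Suppose that $\omega(B) = B \cdot D_{E}$ for every $2$-chain $B$ with boundary on $K_{1} \cup K_{2}$. Then $A$ is the annulus, and $K_{1} \cap K_{2} \neq \es$.
\end{prp}

The case $K_{1} = K_{2}$ is allowed. Since $\vert P_{1} \cup P_{2} \vert \leq n - 1$, we can choose a sheet $D_{0}$ in $P_{1} \cap P_{2}$ and a sheet $D_{\infty}$ outside $P_{1} \cup P_{2}$. Set
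\[
E^{\circ} = E \sd (D_{0} \cup D_{\infty}).
\]
We will embed $E^{\circ}$ into a cotangent bundle, and use the other $n - 2$ sheets only to compute periods.

\subsection{Embedding into a Cotangent Bundle}

\begin{lem}\label{l:embed}
There is a $1$-form $\alpha$ on $E$, vanishing near $K_{1} \cup K_{2}$, such that $\omega^{\prime} = \omega + d\alpha$ is symplectic and has the following property. The manifold $(E^{\circ}, \omega^{\prime})$ embeds symplectically into $T^{\ast}\TT^{2}$ if $A$ is the annulus, and into $T^{\ast}\SS^{1} \times \RR^{2}$ if $A$ is the square. In both cases the embedding induces an isomorphism on $H_{1}$.
\end{lem}

\begin{proof}
We first make $D_{0}$ and $D_{\infty}$ symplectically orthogonal to the fibers. Near one of them, choose fiber coordinates $y = (y_{1}, y_{2})$ in which the sheet is $\{y = 0\}$. Along the sheet, write
\[
\omega = \omega_{b} + \omega_{f} + \eta, \qquad \eta = dy_{1} \wedge \eta_{1} + dy_{2} \wedge \eta_{2},
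\]
where $\omega_{b}$ and $\omega_{f}$ are the restrictions to the sheet and to the fibers, and the $\eta_{j}$ are $1$-forms on $A$. Given $\epsilon > 0$, choose a cutoff function $\kappa(\vert y \vert)$ with values in $[0, 1]$, equal to $1$ near $0$, supported in $\{\vert y \vert < \epsilon\}$, and with $\vert y \vert\,\vert\kappa^{\prime}\vert \leq \epsilon$. Set
\[
\alpha = -\kappa\,(y_{1}\eta_{1} + y_{2}\eta_{2}).
\]
On the support of $\kappa$ we have
\[
\omega + d\alpha = \omega_{b} + \omega_{f} + (1 - \kappa)\eta + O(\epsilon).
\]
The square of the main term is $2\omega_{b} \wedge \omega_{f} + (1 - \kappa)^{2}\eta \wedge \eta$. This is a convex combination of $2\omega_{b} \wedge \omega_{f}$ and $\omega \wedge \omega$, both of which are positive. So $\omega + d\alpha$ is symplectic for small $\epsilon$. It agrees with $\omega$ on the fibers, and makes the sheet orthogonal to them. We make this change near both sheets to obtain $\omega^{\prime}$.

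Parallel transport for $\omega^{\prime}$ now preserves $D_{0}$ and $D_{\infty}$. Let $\sigma$ be the rotationally invariant form on $\SS^{2}$ with the same area as the fibers. The group of area-preserving diffeomorphisms of $\SS^{2}$ fixing both poles is connected. We can therefore trivialize $E$ over $\{u = 0\}$ so that the fibers carry $\sigma$ and the two sheets are the poles. Extend this trivialization by parallel transport in the $u$-direction.

The closed form $\omega^{\prime} - \sigma$ vanishes on the fibers, so it is exact. Since the fibers are simply connected, it has a primitive $G\,du + H\,dt$, where $G$ and $H$ are functions on $A \times \SS^{2}$. The vector field $\partial_{u}$ is orthogonal to the fibers, so $G$ is constant on each fiber. After subtracting the differential of a function on $A$, we may assume that $G = 0$. Thus
\[
\omega^{\prime} = \sigma + dH \wedge dt,
\]
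and nondegeneracy means that $\partial_{u}H$ is nowhere zero. The map
\[
(u, t, x) \mapsto \big(x, t, H(u, t, x)\big)
\]
is then a symplectic embedding of $E$ into $\SS^{2} \times T^{\ast}\SS^{1}$ or into $\SS^{2} \times \RR^{2}$. It remains to identify the complement of the poles in $\SS^{2}$ with a cylinder in $T^{\ast}\SS^{1}$.
\end{proof}

\subsection{Winding Numbers}

Identify $E$ with $A \times (\CC \cup \{\infty\})$, preserving the orientation of the fibers, so that $D_{0} = \{z = 0\}$ and $D_{\infty} = \{z = \infty\}$. Every other sheet $a$ is the graph of a function $z_{a} \colon A \to \CC^{\ast}$. We call these the \emph{auxiliary} sheets.

A map $f$ to $\CC^{\ast}$ has a winding class $[f]$ in first cohomology. Let $\tau$ generate $H^{1}(A)$, so that $\tau = 0$ when $A$ is the square. Define integers $m_{a}$ by $[z_{a}] = m_{a}\tau$, taking $m_{a} = 0$ when $A$ is the square.

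\begin{lem}\label{l:winding}
Let $a$ and $b$ be auxiliary sheets with $a \in P_{i}$ and $b \notin P_{i}$. Then
\[
[z - z_{a}] = [z] \quad \text{and} \quad [z - z_{b}] = m_{b}\tau \quad \text{in } H^{1}(K_{i}),
\]
and $[z_{a} - z_{b}] = m_{b}\tau$ in $H^{1}(A)$. The first identity does not require the existence of $b$, nor the second that of $a$.
\end{lem}

\begin{proof}
Finite coverings of tori are injective on $H^{1}$, so we may compute on the boundary torus $T$ of the disk family. Let $V$ be the solid torus formed by the disks, and $V^{\prime}$ the one formed by their complements in the fibers.

The function $(z - z_{a})/z$ maps $V^{\prime}$ to $\CC^{\ast}$, and equals $1$ on $D_{\infty}$. Since $V^{\prime}$ deformation retracts onto its intersection with $D_{\infty}$, this function is nullhomotopic. That gives the first identity.

The function $z - z_{b}$ maps $V$ to $\CC^{\ast}$, and $V$ deformation retracts onto its intersection with any sheet in $P_{i}$. Restricting to $D_{0}$ shows that the winding class on $V$ is $m_{b}\tau$, which is the second identity. Restricting to the sheet $a$ instead gives the third, because the base loop generates $\pi_{1}(A)$.
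\end{proof}

\subsection{Proof of Proposition \ref{p:intersect}}

Let $j = \vert P_{1} \vert = \vert P_{2} \vert$, and let
\[
w = \sum_{a}[z - z_{a}] \in H^{1}(E \sd D_{E}),
\]
where the sum is over the auxiliary sheets. By Lemma \ref{l:winding},
\[
w\vert_{K_{i}} = (j - 1)[z] + M_{i}\tau, \qquad M_{i} = \sum_{b \notin P_{i}}m_{b},
\]
where $b$ again runs over auxiliary sheets.

We claim that $M_{1} = M_{2}$. The sets $P_{1} \sd P_{2}$ and $P_{2} \sd P_{1}$ consist of auxiliary sheets, and have the same cardinality. Let $a \in P_{1} \sd P_{2}$ and $b \in P_{2} \sd P_{1}$. Applying Lemma \ref{l:winding} to both contents gives
\[
m_{b}\tau = [z_{a} - z_{b}] = [z_{b} - z_{a}] = m_{a}\tau.
\]
So $m_{a}$ takes a single value on the union of the two sets, and the claim follows. The classes $[z]$ and $\tau$ are defined on all of $E^{\circ}$. We have thus shown that $w$ agrees on $K_{1}$ and on $K_{2}$ with one and the same class in $H^{1}(E^{\circ})$.

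Now let $B$ be a $2$-chain in $E^{\circ}$ with boundary on $K_{1} \cup K_{2}$. The argument principle and the previous paragraph give
\[
B \cdot D_{E} = w(\partial B) = 0.
\]
By hypothesis $\omega(B) = 0$. Since $\alpha$ vanishes near the tori, we also have
\begin{equation}\label{e:zero}
\omega^{\prime}(B) = 0.
\end{equation}

Use Lemma \ref{l:embed} to view the tori inside a cotangent bundle. Suppose that $A$ is the square. By \eqref{e:zero}, the periods of the Liouville form on $K_{1}$ vanish on the kernel of $H_{1}(K_{1}) \to H_{1}(T^{\ast}\SS^{1} \times \RR^{2})$. A translation in the fibers of $T^{\ast}\SS^{1}$ then makes $K_{1}$ exact, contradicting Theorem \ref{t:gromov}.

Hence $A$ is the annulus. The boundary of a disk in either family winds once around $D_{0}$, and the base loops generate $\pi_{1}(A)$. So the maps $H_{1}(K_{i}) \to H_{1}(E^{\circ}) \cong \ZZ^{2}$ are surjective, and therefore bijective. By \eqref{e:zero}, homologous loops on the two tori have the same period. Corollary \ref{c:cotangent} shows that $K_{1} \cap K_{2} \neq \es$. \qed

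\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{t:main}}

We return to the tori and disk families of Proposition \ref{p:families}.

\begin{prp}\label{p:traces}
The traces are noncontractible in $D^{\circ}$. The traces of distinct tori of equal size are incommensurable in $D^{\circ}$.
\end{prp}

\begin{proof}
Suppose that $L_{1}$ and $L_{2}$ have equal size, and that nonzero powers of their traces are freely homotopic in $D^{\circ}$ to a loop $\hat{c}$. We allow $L_{1} = L_{2}$. We will show that $\hat{c}$ is noncontractible and that $L_{1} \cap L_{2} \neq \es$, which proves both statements.

Replace $\hat{c}$ by its $n!$-th power. Then the loop $c = \pi \circ \hat{c}$ has trivial monodromy in the covering $D^{\circ} \to \Sigma^{\circ}$. Let $\widetilde{\Sigma} \to \Sigma^{\circ}$ be the covering associated with the subgroup generated by $c$. It is an open disk if $\hat{c}$ is contractible, and an open annulus otherwise.

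Pull back the bundle $\pi^{-1}(\Sigma^{\circ})$ to $\widetilde{\Sigma}$. The result $\widetilde{E}$ is a covering space of $\pi^{-1}(\Sigma^{\circ})$, and we give it the lifted symplectic form. The preimage of $D^{\circ}$ consists of $n$ disjoint symplectic sections, which meet the fibers positively because both are holomorphic for the lifted almost complex structure.

The loop $\hat{c}$ lifts to a closed loop in one of these sections, and this lift projects to a generator of $\pi_{1}(\widetilde{\Sigma})$. Lifting the free homotopies, we find that the powers of the two traces lift to the same section. Along with them we lift the disk families $\Delta_{1}$ and $\Delta_{2}$, traversed the corresponding number of times. We obtain two disk families in $\widetilde{E}$ whose base loops generate $\pi_{1}(\widetilde{\Sigma})$. Their contents share a sheet, and have cardinality $j_{1} = j_{2} \leq n/2$.

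The homotopies in (a) of Proposition \ref{p:families} also lift. They end at finite coverings of compact components $K_{1}$ and $K_{2}$ of the preimages of $L_{1}$ and $L_{2}$. These components are embedded Lagrangian tori. Let $A \sub \widetilde{\Sigma}$ be a compact disk or annulus that is a deformation retract, and is large enough to contain the projections of all these objects. Let $E$ be the part of $\widetilde{E}$ over $A$.

A $2$-chain in $E$ with boundary on $K_{1} \cup K_{2}$ projects to a $2$-chain in $X$ with boundary on $L$. The projection preserves areas and intersection numbers with the divisor, so these two numbers agree. Proposition \ref{p:intersect} now shows that $A$ is an annulus and that $K_{1}$ meets $K_{2}$. Hence $\hat{c}$ is noncontractible and $L_{1}$ meets $L_{2}$.
\end{proof}

The traces of the tori of a given size are disjoint by Subsection 4.2. By Proposition \ref{p:traces}, Lemma \ref{l:count}, and \eqref{e:euler}, there are at most $4nr$ such tori. If $v$ is the number of sizes that occur, then adding back the discarded tori gives
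\begin{equation}\label{e:bound}
N \leq s(n - 1) + 4nrv.
\end{equation}
We have $v \leq n/2$ and $s \leq r + 2 \leq 3r$. Therefore
\[
N \leq 3r(n - 1) + 2n^{2}r \leq 4n^{2}r,
\]
which proves Theorem \ref{t:main}. \qed

\begin{proof}[Proof of Corollary \ref{c:integral}]
Here $\omega$ denotes the form before rescaling, so that $n = k\omega(F)$. The disk $\Delta_{i}(\theta)$ extends radially to a disk with boundary on $L_{i}$, whose area is an integer. The size $j_{i}$ is $k$ times this area, and hence $v \leq \omega(F)/2$. The adjunction formula gives
\[
-\chi(D) = k^{2}[\omega]^{2} - k\,c_{1}(X) \cdot [\omega],
\]
so $r$ and $s$ are $O(k^{2})$. The result now follows from \eqref{e:bound}.
\end{proof}

\subsection{Proof of Theorem \ref{t:affine}}

We recall the description of the Liouville structure from Section 4b of \cite{Se1}. Choose a smooth projective compactification $X$ of $U$ whose boundary is a normal crossing divisor. Blowing up a boundary point if necessary, we may assume that $X \neq \CP^{2}$. We can choose $X$ so that it carries a very ample line bundle with a section $f_{0}$ that vanishes exactly along the boundary.

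Choose a Hermitian metric on this bundle whose Chern form $\omega$ is K\"{a}hler. The function $-\log\Vert f_{0} \Vert$ determines a primitive $\lambda$ of $\omega$ on $U$, and its critical points form a compact set. A large sublevel set $U_{0}$ is then a Liouville domain, whose completion is the Liouville manifold associated with $U$. Since $X$ is birationally ruled and is not $\CP^{2}$, it fibers over a curve with general fiber $\CP^{1}$. So $(X, \omega)$ is ruled in our sense.

By Bertini's theorem there is a section $f$ whose zero set $D$ is smooth, and which is so close to $f_{0}$ that no section on the segment between them vanishes on $U_{0}$. We fix $D$. For a $2$-chain $B$ in $X$ with boundary in $U_{0}$, the Poincar\'{e}-Lelong formula gives
\[
\omega(B) - \int_{\partial B}\lambda = B \cdot \operatorname{div}(f_{0}) = B \cdot D.
\]
Thus $D$ polarizes, in degree $1$, every packing of $U_{0}$ by exact tori.

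Now take any finite collection of disjoint closed oriented exact Lagrangian surfaces in the completion. The backward Liouville flow moves it into $U_{0}$, keeping the surfaces disjoint, Lagrangian, and exact. By Theorem \ref{t:main} the collection contains at most $4n^{2}r$ tori, where $n$ and $r$ depend only on $(X, D)$ and the ruling. By Proposition \ref{p:euler} it has at most $b_{2}(U)$ other members. We may take
\[
N(U) = 4n^{2}r + b_{2}(U). \qed
\]

\subsection{An Example}

Let $X = \SS^{2}(n) \times \SS^{2}(m)$, for integers $n, m \geq 2$. Cut the two factors into regions of area $1$, using $n - 1$ and $m - 1$ parallel circles. The products of these circles form a packing $L$ by $(n-1)(m-1)$ tori.

Choose a point in each region, and take the union of the $n + m$ coordinate spheres determined by these points. Smoothing the nodes gives a symplectic surface $D$ of genus $(n-1)(m-1)$, disjoint from $L$. The group $H_{2}(X, L)$ is generated by products of a disk in one factor with a point in the other. On each of these, the area equals the intersection number with $D$. So $D$ polarizes the packing in degree $1$. Taking $F$ to be the first factor, we find $r = 2(n-1)m + 1$. This justifies the comparison made in Subsection 1.2.

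\end{document}
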